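\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bin}{\mathrm{Bin}}

\title[Bernstein duality by marking]{Bernstein duality by marking: short proofs of duality, fixation and ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

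\begin{document}

\begin{abstract}
Cordero, Hummel and V\'echambre proved a Bernstein duality for $\Lambda$-Wright--Fisher processes with frequency-dependent selection, opposing environments and mutation, and deduced theorems on fixation and ergodicity. We give short, self-contained proofs of all three results. Every force in the model, including the drift and the diffusion, is an instance of one operation: mark each member of a sample with probability $z$ and give the marked members new parents. The duality of the generators is then a single identity between polynomials in $z$. In the same representation, Jensen's inequality for the logarithm of the number of lines yields both non-explosion and recurrence of the dual. The long-term results follow under a weaker assumption than the original one.
\end{abstract}

\maketitle

\section{Introduction}

In a large population with two types, random reproduction tends to remove one type and mutation brings it back. Selection may push either way, depending on the current composition and on the environment. $\Lambda$-Wright--Fisher processes model the combined effect of these forces. For several forms of one-sided selection, the moments of the type frequency are determined by the number of potential ancestors of a sample, and the fate of the population can be read off from that number \cite{Fou,GS,GSW}.

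When the favored type can change, counting ancestors is no longer enough. Cordero, Hummel and Schertzer \cite{CHS} therefore replaced the count by the coefficient vector of a polynomial in the Bernstein basis. Cordero, Hummel and V\'echambre \cite{CHV} extended this \emph{Bernstein duality} to coordinated selection in both directions and to individual and coordinated mutation. For selection that is not too strong, they deduced that one type fixes if there is no mutation, and that the process is ergodic if mutation acts in both directions. Multi-type versions have appeared recently \cite{Hum,Ang}. All these works verify the duality separately for each force.

This note has two aims. The first is to prove the duality of \cite{CHV} for all forces at once. Each force moves the frequency from $x$ to $(1-z)x+zY$ for a suitable $Y$, and the drift and the diffusion correspond to $z=0$. A sample from the new population can be obtained by marking each of its members with probability $z$. Conditioning on $Y$ gives the forward generator, and conditioning on the number of marks gives the backward one. We never have to differentiate a Bernstein polynomial or evaluate a hypergeometric sum.

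The second aim is to shorten the route from the duality to the long-term results. The function $\log(1+n)$ does the work of both Lyapunov functions in \cite{CHV}, and estimating it takes only the inequalities of Jensen and Fatou. Apart from the existence of the Markov process under study, we use only textbook facts about martingales and countable Markov chains.

Section~\ref{sec:model} contains the model, the results and a comparison with earlier proofs. Section~\ref{sec:marking} introduces the marking and proves the duality of the generators. Section~\ref{sec:dual} completes the proof of the duality and studies the number of lines. The long-term results are proved in Section~\ref{sec:long}.

\subsection{Notation}
Let $\N_0=\{0,1,\dots\}$ and $\R^\infty=\bigcup_{n\in\N_0}\R^{n+1}$. A vector $v=(v_0,\dots,v_n)$ has \emph{degree} $n$ and norm $\|v\|=\max_i|v_i|$. We write $e_n=(0,\dots,0,1)\in\R^{n+1}$ and use $0^0=1$. For $x\in[0,1]$ and $v$ of degree $n$, put
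\[
H(x,v)=\sum_{i=0}^n v_i\binom ni x^i(1-x)^{n-i}.
\]
Thus $H(x,v)=\E[v_Z]$ when $Z$ has the binomial law $\Bin(n,x)$. In particular, $|H(x,v)|\le\|v\|$ and $H(x,e_n)=x^n$.

\section{Model and main results}\label{sec:model}

We work in the setting of \cite{CHV}. The types are $a$ and $A$, and $X_t$ is the frequency of type $a$. The parameters are as follows.

\smallskip
\noindent(a) \emph{Neutral reproduction}: a finite measure $\Lambda$ on $[0,1]$.

\noindent(b) \emph{Frequency-dependent selection}: for $2\le l\le\kappa$, a rate $\beta_l\ge0$ and a vector $p^{(l)}\in[0,1]^{l+1}$ with $p^{(l)}_0=0$ and $p^{(l)}_l=1$. These give the drift
\[
d(x)=\sum_{l=2}^\kappa\beta_l\big(H(x,p^{(l)})-x\big).
\]

\noindent(c) \emph{Coordinated selection}: a finite measure $\mu$ on $(-1,1)\setminus\{0\}$.

\noindent(d) \emph{Individual mutation}: rates $\theta_a,\theta_A\ge0$.

\noindent(e) \emph{Coordinated mutation}: a finite measure $\nu$ on $(-1,1)\setminus\{0\}$.

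\smallskip
For Borel sets $B\subset(0,1)$ we put $\mu_a(B)=\mu(B)$ and $\mu_A(B)=\mu(-B)$, and we define $\nu_a,\nu_A$ in the same way. Under $\P_x$, the process $X$ is the $[0,1]$-valued Markov process that starts at $x$ and solves
\begin{align*}
\dd X_t={}&\sqrt{\Lambda(\{0\})X_t(1-X_t)}\,\dd W_t+\int_{(0,1]\times[0,1]} z\big(\one_{\{u\le X_{t-}\}}-X_{t-}\big)\,\tilde{\mathsf N}(\dd t,\dd z,\dd u)\\
&+\big(d(X_t)+\theta_a(1-X_t)-\theta_AX_t\big)\dd t+\int zX_{t-}(1-X_{t-})\,\mathsf S(\dd t,\dd z)\\
&+\int|z|\big(\one_{\{z>0\}}-X_{t-}\big)\,\mathsf M(\dd t,\dd z).
\end{align*}
Here $W$ is a Brownian motion and $\tilde{\mathsf N}$ is a compensated Poisson measure of intensity $\dd t\,z^{-2}\Lambda(\dd z)\,\dd u$. The Poisson measures $\mathsf S$ and $\mathsf M$ have intensities $\dd t\,|z|^{-1}\mu(\dd z)$ and $\dd t\,|z|^{-1}\nu(\dd z)$, and all four are independent. For the well-posedness of the equation, see \cite[Sec.~2]{CHV}.

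For a polynomial $f$, define the polynomial
\begin{equation}\label{eq:A}
\begin{split}
\A f(x)={}&\tfrac12\Lambda(\{0\})x(1-x)f''(x)+\big(d(x)+\theta_a(1-x)-\theta_Ax\big)f'(x)\\
&+\int_{(0,1]}\big[xf(x+z(1-x))+(1-x)f(x-zx)-f(x)\big]\frac{\Lambda(\dd z)}{z^2}\\
&+\int\big[f(x+zx(1-x))-f(x)\big]\frac{\mu(\dd z)}{|z|}\\
&+\int\big[f\big(x+|z|(\one_{\{z>0\}}-x)\big)-f(x)\big]\frac{\nu(\dd z)}{|z|}.
\end{split}
\end{equation}
By It\^o's formula,
\begin{equation}\label{eq:mart}
f(X_t)-\int_0^t\A f(X_s)\,\dd s,\qquad t\ge0,
\end{equation}
is a local martingale. It is bounded on bounded time intervals, so it is a martingale.

We say that there is \emph{no mutation} if $\theta_a=\theta_A=0$ and $\nu=0$. Mutation is \emph{bidirectional} if $\theta_c+\nu_c(0,1)>0$ for both $c=a$ and $c=A$. The long-term results involve the constant
\begin{equation}\label{eq:gamma}
\begin{split}
\gamma={}&\sum_{l=2}^\kappa\beta_l(l-1)+\int\frac{\log(1+|z|)}{|z|}\,\mu(\dd z)+\int_{[0,1]}\frac{\log(1-z)}{z^2}\,\Lambda(\dd z)\\
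&-\theta_a-\theta_A+\int\frac{\log(1-|z|)}{|z|}\,\nu(\dd z)\ \in[-\infty,\infty),
\end{split}
\end{equation}
where $z^{-2}\log(1-z)=-\infty$ for $z\in\{0,1\}$. The assumption made in \cite{CHV} is
\begin{equation}\label{eq:CHV}
\sum_{l=2}^\kappa\beta_l(l-1)+\mu(-1,1)<\int_{[0,1]}\frac{|\log(1-z)|}{z^2}\,\Lambda(\dd z)+\nu(-1,1)+\theta_a+\theta_A.
\end{equation}
Since $\log(1+y)\le y$, it implies $\gamma<0$, which is all we shall need.

\subsection{Statement of main results}

We first recall the dual process of \cite{CHV}.

\begin{definition}[Bernstein coefficient process]\label{def:V}
The continuous-time Markov chain $V$ has the following transitions from a vector $w$ of degree $n$.

\smallskip
\noindent(a) For $2\le k\le n$, it jumps at rate $\binom nk\int z^{k-2}(1-z)^{n-k}\Lambda(\dd z)$ to
\[
C^{n,k}w=\Big(\tfrac{i}{n-k+1}\,w_{i+k-1}+\big(1-\tfrac i{n-k+1}\big)w_i\Big)_{i=0}^{n-k+1}.
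\]
(b) For $n\ge1$ and $2\le l\le\kappa$, it jumps at rate $n\beta_l$ to
\[
D^{n,l}w=\Big(\E\big[p^{(l)}_{J_i}w_{i-J_i+1}+(1-p^{(l)}_{J_i})w_{i-J_i}\big]\Big)_{i=0}^{n+l-1}.
\]
Here $J_i$ counts the red balls among $l$ balls drawn without replacement from $n+l-1$ balls, of which $i$ are red.

\smallskip
\noindent(c) For $1\le k\le n$ and $c\in\{a,A\}$, it jumps at rate $\binom nk\int z^{k-1}(1-z)^{n-k}\mu_c(\dd z)$ to
\[
S_c^{n,k}w=\big(\E[w_{R_i^c}]\big)_{i=0}^{n+k}.
\]
Here $n+k$ balls, of which $i$ are red, are split uniformly into $k$ pairs and $n-k$ singletons. Of these $n$ groups, $R_i^a$ contain a red ball and $R_i^A$ contain only red balls.

\smallskip
\noindent(d)\&(e) For $1\le k\le n$ and $c\in\{a,A\}$, it jumps to $M_c^{n,k}w$ at rate $n\theta_c\one_{\{k=1\}}+\binom nk\int z^{k-1}(1-z)^{n-k}\nu_c(\dd z)$, where
\[
M_a^{n,k}w=(w_{i+k})_{i=0}^{n-k},\qquad M_A^{n,k}w=(w_i)_{i=0}^{n-k}.
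\]
\end{definition}

We write $\P_v$ for the law of $V$ started at $v$, and $\Sc(v)$ for the countable set of states accessible from $v$. The degree of $V_t$ is denoted by $L_t$. The rates depend only on the degree, so $L$ is itself a Markov chain, the \emph{line-counting process}. Its law from $n$ is denoted by $\P_n$.

The main theorem is \cite[Thm.~2.2]{CHV}. It needs no condition on $\gamma$.

\begin{theorem}[Bernstein duality]\label{thm:duality}
The chain $V$ does not explode, and
\[
\E_x[H(X_t,v)]=\E_v[H(x,V_t)]\qquad\text{for all }x\in[0,1],\ v\in\R^\infty,\ t\ge0.
\]
\end{theorem}

The proof is completed in Section~\ref{sec:proofduality}. The next four statements are proved in Section~\ref{sec:long}. They are the results numbered 2.3--2.6 in \cite{CHV}, with \eqref{eq:CHV} relaxed to $\gamma<0$.

\begin{proposition}[The dual without mutation]\label{prop:rec}
Without mutation, the first and last entries of $V$ never change. Suppose also that $\gamma<0$, and let $y\in\R^2$. Then $V$ has exactly one invariant law $\pi_y$ on $\Sc(y)$, and $\pi_y$ charges every state of $\Sc(y)$. If $v$ has degree $n\ge1$ and $(v_0,v_n)=y$, then $\Sc(y)\subset\Sc(v)$, and under $\P_v$ the law of $V_t$ tends to $\pi_y$ in total variation.
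\end{proposition}

\begin{theorem}[Fixation and extinction]\label{thm:fix}
Suppose that $\gamma<0$ and that there is no mutation. For $x\in(0,1)$, the limit $X_\infty=\lim_{t\to\infty}X_t$ exists and lies in $\{0,1\}$, $\P_x$-almost surely, and
\[
\P_x(X_\infty=1)=\sum_{w\in\Sc(e_1)}\pi_{e_1}(w)H(x,w)\in(0,1).
\]
\end{theorem}

\begin{proposition}[The dual with mutation]\label{prop:abs}
Suppose that $\gamma<0$ and that mutation is bidirectional. From every initial state, $V$ almost surely reaches an absorbing state $(U_\infty)\in\R^1$ in finite time.
\end{proposition}

\begin{theorem}[Ergodicity]\label{thm:erg}
Suppose that $\gamma<0$ and that mutation is bidirectional. Then $X$ has exactly one stationary law $\Lc$, and
\[
\int_{[0,1]}x^n\,\Lc(\dd x)=\E_{e_n}[U_\infty],\qquad n\in\N_0.
\]
Whatever the law of $X_0$, the law of $X_t$ tends weakly to $\Lc$. Furthermore, $\P_x(X_t\to0)=\P_x(X_t\to1)=0$ for all $x\in[0,1]$.
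\end{theorem}

\begin{remark}[On the state space]
In \cite{CHV} the state space is generated by the operators of Definition~\ref{def:V} whether or not their rates vanish. Keeping only the accessible states does not change the process. It is also how the assertion about the support of $\pi_y$ must be read when some rates are zero.
\end{remark}

\subsection{Discussion of related results}

\subsubsection{Earlier proofs of the duality}
In \cite{CHV}, the generator identities for neutral reproduction and for frequency-dependent selection are taken from the proof of \cite[Thm.~2.14]{CHS}. Coordinated selection and coordinated mutation are treated by two urn arguments \cite[Lemmas~4.5 and~4.6]{CHV}. The passage to semigroups uses the Feller property and a general duality theorem, whose hypotheses require two further estimates on $L$. In the multi-type setting, Hummel \cite{Hum} verifies the generator identity by a direct calculation. Angtuncio Hern\'andez \cite{Ang} treats diffusions with binary selection by combining sampling identities with formulas for the derivatives of $H$.

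Our Lemma~\ref{lem:key} grew out of the two urn arguments of \cite{CHV}. The new point is that one such argument proves the whole generator identity, including its differential terms. The genealogical meaning of the operators comes from \cite{CHS,CHV}, and the term ``voting'' is used as in \cite{AHR}. The encoding of individual events by atoms at $z=0$ is classical for $\Lambda$-coalescents. Gonz\'alez Casanova, Kurt and T\'obi\'as \cite{GKT} use it systematically for moment duality, where the binomial theorem plays the role of Lemma~\ref{lem:key}.

\subsubsection{Earlier proofs of the long-term results}
Recurrence of $L$ is obtained in \cite{CHS,CHV} from Foucart's Lyapunov function \cite{Fou}, namely $\sum_{k=2}^n\frac{k}{\delta(k)}\log\frac k{k-1}$, where $\delta$ is a nonlinear integral expression in the parameter $k$. This requires knowing that $k/\delta(k)$ is monotone and identifying its limit. The result is quoted from \cite{CHV} in \cite{Hum}. We use $\log(1+n)$ instead, followed by a version of Foster's classical argument.

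The logarithmic scale is familiar for $\Lambda$-coalescents; see for instance \cite{KSW}. Logarithmic test functions for the forward process appear in \cite{GSW}. For one-sided selection without mutation, $\gamma<0$ is the threshold condition of \cite{Fou,GSW}, as recalled in \cite[Sec.~2.2.1]{CHV}.

The almost sure convergence in Theorem~\ref{thm:fix} is proved in \cite{CHV} by constructing a harmonic function and studying its boundary values. We use the integrability in time of $X_t(1-X_t)$ instead. Once recurrence of $L$ is known, our deductions of the two propositions and of the convergence of moments follow \cite{CHS,CHV}.

\section{A genealogical perspective on the two generators}\label{sec:marking}

\subsection{Children, parents and marks}
Consider $n$ \emph{children}, of which $k$ are marked. Each unmarked child has one parent of its own and copies its type. The marked children follow one of two kinds of rule.

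\smallskip
\noindent\emph{Neutral rule.} The marked children, if there are any, share one further parent and copy its type. The total number of parents is $m=n-(k-1)^+$.

\smallskip
\noindent\emph{Voting rule $q\in[0,1]^{l+1}$, where $l\ge0$.} Each marked child has $l$ parents of its own. If $j$ of them have type $a$, the child takes type $a$ with probability $q_j$, independently of the other children. The total number of parents is $m=n+(l-1)k$.

\smallskip
Let $Z$ be the number of children of type $a$. For a given rule, define the linear map $T^{n,k}:\R^{n+1}\to\R^{m+1}$ by
\begin{equation}\label{eq:T}
(T^{n,k}w)_i=\E[w_Z]\quad\text{when a uniformly chosen set of exactly $i$ parents has type $a$.}
\end{equation}
Every entry of $T^{n,k}w$ is a convex combination of entries of $w$. The \emph{order} of the rule is $r=2$ for the neutral rule and $r=1$ for a voting rule. In both cases $T^{n,k}$ is the identity for $k<r$. Finally, for $x\in[0,1]$, let $Y$ be a Bernoulli variable of mean $x$ under the neutral rule, and the constant $H(x,q)$ under the voting rule $q$.

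We attach to each force $\alpha$ of the model a rule and a finite measure $\Pi_\alpha$ on $[0,1]$. Forces with $\Pi_\alpha=0$ are discarded.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c}
\text{force }\alpha&\text{rule}&\Pi_\alpha&Y_\alpha&T_\alpha^{n,k},\ k\ge r_\alpha\\\hline
\text{neutral reproduction}&\text{neutral}&\Lambda&\Bin(1,x)&C^{n,k}\\
\text{selection, }2\le l\le\kappa&p^{(l)}&\beta_l\delta_0&H(x,p^{(l)})&D^{n,l}\text{ if }k=1\\
\text{coord.\ selection for }a&(0,1,1)&\mu_a&2x-x^2&S_a^{n,k}\\
\text{coord.\ selection for }A&(0,0,1)&\mu_A&x^2&S_A^{n,k}\\
\text{mutation to }a&(1)&\theta_a\delta_0+\nu_a&1&M_a^{n,k}\\
\text{mutation to }A&(0)&\theta_A\delta_0+\nu_A&0&M_A^{n,k}
\end{array}
\]
The last column restates Definition~\ref{def:V}, with the parents of type $a$ as red balls. In the first row, the shared parent is red with probability $i/m$; then $Z=i+k-1$, and otherwise $Z=i$. In the second, the marked child has $J_i$ red parents and $i-J_i$ unmarked children have type $a$. In the next two rows $Z$ is distributed as $R_i^a$ and $R_i^A$, and in the last two $Z=i+k$ and $Z=i$.

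\subsection{The generator identity}
Let $\B$ be the generator of $V$. That is, $\B g(w)$ is the finite sum, over all transitions $w\to w'$, of the rate times $g(w')-g(w)$. From now on $K\sim\Bin(n,z)$.

\begin{lemma}[Common form of the generators]\label{lem:form}
For every polynomial $f$, every $g:\R^\infty\to\R$ and every $w$ of degree $n$,
\begin{align}
\A f(x)&=\sum_\alpha\int_{[0,1]}\frac{\E[f((1-z)x+zY_\alpha)]-f(x)}{z^{r_\alpha}}\,\Pi_\alpha(\dd z),\label{eq:Aform}\\
\B g(w)&=\sum_\alpha\int_{[0,1]}\frac{\E[g(T_\alpha^{n,K}w)]-g(w)}{z^{r_\alpha}}\,\Pi_\alpha(\dd z).\label{eq:Bform}
\end{align}
All the integrands are polynomials in $z$, and are evaluated as such at $z=0$.
\end{lemma}

\begin{proof}
The numerator in \eqref{eq:Aform} is a polynomial in $z$ that begins with
\[
z\,\E[Y_\alpha-x]f'(x)+\tfrac12z^2\,\E[(Y_\alpha-x)^2]f''(x).
\]
So the integrand is a polynomial. Its value at $z=0$ is $(Y_\alpha-x)f'(x)$ for a voting rule and $\frac12x(1-x)f''(x)$ for the neutral rule. Hence the atoms at $0$ give the first line of \eqref{eq:A}, and the integrals over $(0,1]$ give the other three.

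The integrand in \eqref{eq:Bform} equals
\[
\sum_{k=r_\alpha}^n\binom nk z^{k-r_\alpha}(1-z)^{n-k}\big(g(T_\alpha^{n,k}w)-g(w)\big).
\]
Integrating against $\Pi_\alpha$ gives the rates of Definition~\ref{def:V}; an atom at $0$ contributes only to the term $k=r_\alpha$.
\end{proof}

\begin{lemma}[Marking identity]\label{lem:key}
For every rule, all $x,z\in[0,1]$ and every $w$ of degree $n$,
\begin{equation}\label{eq:key}
\E\big[H((1-z)x+zY,w)\big]=\E\big[H(x,T^{n,K}w)\big].
\end{equation}
Consequently,
\begin{equation}\label{eq:gen}
\A H(\cdot,w)(x)=\B H(x,\cdot)(w).
\end{equation}
\end{lemma}

\begin{proof}
Mark each of $n$ children independently with probability $z$, and give each parent type $a$ independently with probability $x$. Under the neutral rule, draw the type of the shared parent in advance, whether or not it is needed, and let $Y$ be the indicator that it is $a$. We compute $\E[w_Z]$ in two ways.

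Given $Y$, the children have independent types, each being $a$ with probability $(1-z)x+zY$. This gives the left side of \eqref{eq:key}. Given the marks, the number of parents of type $a$ has law $\Bin(m,x)$, and given that number they form a uniform set. By \eqref{eq:T}, this gives the right side.

Thus, for $f=H(\cdot,w)$ and $g=H(x,\cdot)$, the integrands in \eqref{eq:Aform} and \eqref{eq:Bform} are the same polynomials in $z$. This proves \eqref{eq:gen}.
\end{proof}

\section{Properties of the dual and proof of the duality}\label{sec:dual}

\subsection{\texorpdfstring{A logarithmic estimate for $L$}{A logarithmic estimate for L}}
Let $\B^L$ be the generator of $L$, and put $\varphi(n)=\log(1+n)$.

\begin{lemma}\label{lem:log}
We have $\limsup_{n\to\infty}\B^L\varphi(n)\le\gamma$.
\end{lemma}

\begin{proof}
Let $m_\alpha$ be the number of parents when $K$ of the $n$ children are marked. By \eqref{eq:Bform}, we have $\B^L\varphi(n)=\sum_\alpha\int\psi_{\alpha,n}\,\dd\Pi_\alpha$, where $\psi_{\alpha,n}$ is the polynomial
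\[
\psi_{\alpha,n}(z)=z^{-r_\alpha}\,\E\Big[\log\frac{1+m_\alpha}{1+n}\Big].
\]
For a voting rule with $l$ parents, $\E[m_\alpha]=n+(l-1)nz$. Jensen's inequality gives
\[
\psi_{\alpha,n}(z)\le\frac1z\log\Big(1+\frac n{n+1}(l-1)z\Big)\xrightarrow[n\to\infty]{}\frac{\log(1+(l-1)z)}z
\]
for $z>0$, and hence $\psi_{\alpha,n}(0)\le\frac n{n+1}(l-1)\to l-1$. In particular, $\psi_{\alpha,n}\le l$.

For the neutral rule, $m_\alpha\le n$, so $\psi_{\alpha,n}\le0$. Also $m_\alpha\le n+1-K$, so Jensen's inequality gives
\[
\psi_{\alpha,n}(z)\le\frac1{z^2}\log\frac{2+n(1-z)}{1+n}\xrightarrow[n\to\infty]{}\frac{\log(1-z)}{z^2}
\]
for $z>0$, while $\psi_{\alpha,n}(0)=\binom n2\log\frac n{n+1}\to-\infty$.

The measures $\Pi_\alpha$ are finite and the integrands are uniformly bounded above. By Fatou's lemma, $\limsup_n\B^L\varphi(n)$ is at most the sum of the integrals of these limits, which is \eqref{eq:gamma}.
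\end{proof}

Let $\sigma_N=\inf\{t\ge0:L_t>N\}$ for $N\ge1$. Before $\sigma_N$, the total jump rate of $V$ and the jump sizes of $L$ are bounded. So $V$ cannot explode before $\sigma_N$, and Dynkin's formula applies up to that time. Since $\gamma<\infty$, Lemma~\ref{lem:log} gives a constant $c\ge0$ with $\B^L\varphi\le c$. Therefore
\begin{equation}\label{eq:nonexp}
\P_n(\sigma_N\le t)\le\frac{\E_n[\varphi(L_{t\wedge\sigma_N})]}{\varphi(N)}\le\frac{\varphi(n)+ct}{\varphi(N)}\xrightarrow[N\to\infty]{}0.
\end{equation}

\subsection{Proof of the Bernstein duality}\label{sec:proofduality}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
By \eqref{eq:nonexp}, $V$ does not explode. Fix $x$ and set $u(s,w)=\E_x[H(X_s,w)]$, so that $|u(s,w)|\le\|w\|$. Take expectations in \eqref{eq:mart} with $f=H(\cdot,w)$ and apply \eqref{eq:gen}. Since $\B$ is given by a finite sum, we obtain
\[
u(s,w)=H(x,w)+\int_0^s\B u(s',\cdot)(w)\,\dd s'.
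\]
Hence $u$ is continuously differentiable in time, and $\partial_su=\B u$.

Under $\P_v$ we have $\|V_s\|\le\|v\|$ for all $s$. So $u$ is bounded along the path of $V$, and so is $\partial_su$ before $\sigma_N$. Dynkin's formula for the function $(s,w)\mapsto u(t-s,w)$ now gives
\[
u(t,v)=\E_v\big[u(t-t\wedge\sigma_N,\,V_{t\wedge\sigma_N})\big].
\]
The variable inside the expectation is bounded by $\|v\|$ and equals $H(x,V_t)$ on $\{\sigma_N>t\}$. Let $N\to\infty$ and use \eqref{eq:nonexp}.
\end{proof}

\begin{remark}[Other forces]
The proof works for any finite list of rules and finite measures, provided that $V$ is defined by \eqref{eq:Bform} and that $X$ makes \eqref{eq:mart} a martingale for the operator \eqref{eq:Aform}. Replacing $\beta_l\delta_0$ by a general measure, for example, gives frequency-dependent coordinated selection, which is left aside in \cite[Sec.~2.2]{CHV}.
\end{remark}

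\subsection{\texorpdfstring{Hitting times of the line-counting process $L$}{Hitting times of the line-counting process L}}
Put $j=1$ if there is no mutation and $j=0$ otherwise, and let $\tau=\inf\{t\ge0:L_t\le j\}$.

\begin{lemma}\label{lem:tau}
If $\gamma<0$, then $\E_n[\tau]<\infty$ for every $n\in\N_0$.
\end{lemma}

\begin{proof}
From every state $n>j$, the chain $L$ jumps down at a positive rate. This is clear when there is mutation. Otherwise $\gamma<0$ forces $\Lambda\ne0$, so transition (a) has a positive rate for $k=2$ or for $k=n$.

By Lemma~\ref{lem:log}, there are $\varepsilon>0$ and $n_0\ge j$ such that $\B^L\varphi\le-\varepsilon$ at all states above $n_0$. We extend this inequality downwards, one state at a time. Suppose that $\B^Lg\le-\varepsilon$ at all states above some $n>j$, and subtract a constant $c>0$ from $g$ on $\{0,\dots,n-1\}$. At each state $n'\ge n$, this lowers $\B^Lg(n')$ by $c$ times the rate of jumping from $n'$ to below $n$. That rate is positive for $n'=n$, so for large $c$ the inequality holds at $n$ as well.

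Starting from $\varphi$, after $n_0-j$ steps we obtain a function $g$ that is bounded below and satisfies $\B^Lg\le-\varepsilon$ at all states above $j$. Dynkin's formula yields
\[
\varepsilon\,\E_n[t\wedge\sigma_N\wedge\tau]\le g(n)-\inf g.
\]
Let $N\to\infty$ and $t\to\infty$.
\end{proof}

\section{Proof of the long-term results}\label{sec:long}

\subsection{The dual: Proof of Propositions~\ref{prop:rec} and~\ref{prop:abs}}
We use the following standard fact \cite[Thms.~3.5.2, 3.5.3 and~3.6.2]{Nor}. An irreducible continuous-time chain on a countable set with a positive recurrent state has a unique invariant law. This law charges every state, and the transition probabilities converge to it.

\begin{proof}[Proof of Propositions~\ref{prop:rec} and~\ref{prop:abs}]
Vectors of degree $0$ are absorbing, so Lemma~\ref{lem:tau} gives Proposition~\ref{prop:abs}.

Suppose now that there is no mutation. Under each remaining rule, if all parents have the same type, then all children have that type. By \eqref{eq:T}, the first and last entries of $V$ are therefore constant. Also, $L$ cannot jump to $0$. Hence, from any $v$ of degree $n\ge1$ with $(v_0,v_n)=y$, the time $\tau$ is the hitting time of $y$. If $\gamma<0$, it has finite mean by Lemma~\ref{lem:tau}.

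It follows that $\Sc(y)\subset\Sc(v)$ and that $V$ is irreducible on $\Sc(y)$. Only finitely many transitions leave $y$, so $y$ is positive recurrent. The standard fact and the strong Markov property at $\tau$ give $\P_v(V_t=w)\to\pi_y(w)$ for all $w\in\Sc(y)$. As these limits sum to one, the convergence holds in total variation.
\end{proof}

\subsection{The case without mutation: Proof of Theorem~\ref{thm:fix}}

\begin{proof}
Start $V$ at $v=(0,1,0)$, for which $H(x,v)=2x(1-x)$. Then $V_\tau=(0,0)$, and by linearity all later states are zero vectors. The duality gives $2\E_x[X_t(1-X_t)]\le\P_2(\tau>t)$. By Lemma~\ref{lem:tau}, the variable
\[
I=\int_0^\infty X_t(1-X_t)\,\dd t
\]
has finite mean.

Let $b=\A f$ for $f(x)=x$. By \eqref{eq:A}, $b$ is a polynomial vanishing at $0$ and $1$, so $|b(x)|\le cx(1-x)$ on $[0,1]$ for some $c$. Thus $\int_0^\infty b(X_s)\,\dd s$ converges absolutely, almost surely. The martingale $X_t-\int_0^tb(X_s)\,\dd s$ is dominated by $1+cI$, so it converges almost surely too. Hence $X_t$ has an almost sure limit $X_\infty$, and $I<\infty$ forces $X_\infty\in\{0,1\}$.

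By bounded convergence, the duality and Proposition~\ref{prop:rec},
\[
\P_x(X_\infty=1)=\lim_{t\to\infty}\E_x[X_t]=\lim_{t\to\infty}\E_{e_1}[H(x,V_t)]=\sum_{w\in\Sc(e_1)}\pi_{e_1}(w)H(x,w).
\]
The last sum is an average of numbers in $[0,1]$ that gives positive weight to $H(x,e_1)=x\in(0,1)$. It therefore lies in $(0,1)$.
\end{proof}

\subsection{The case with mutation: Proof of Theorem~\ref{thm:erg}}

\begin{proof}
Put $\rho_n=\E_{e_n}[U_\infty]$. Under $\P_{e_n}$, the variable $H(x,V_t)$ lies in $[0,1]$ and equals $U_\infty$ for $t\ge\tau$. The duality gives
\begin{equation}\label{eq:moments}
\sup_{x\in[0,1]}\big|\E_x[X_t^n]-\rho_n\big|\le\P_n(\tau>t)\xrightarrow[t\to\infty]{}0.
\end{equation}
On $[0,1]$, moments determine a law and their convergence implies weak convergence. So, for every initial law, the law of $X_t$ tends to the same law $\Lc$, whose moments are the $\rho_n$. In particular, no other law can be stationary.

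For fixed $s$, the function $x\mapsto\E_x[X_s^n]=\E_{e_n}[H(x,V_s)]$ is continuous by bounded convergence. The Markov property then gives
\[
\int\E_x[X_s^n]\,\Lc(\dd x)=\lim_{t\to\infty}\E[X_{t+s}^n]=\rho_n,
\]
so $\Lc$ is stationary.

Finally, since mutation is bidirectional, the first jump of $V$ from $e_1$ leads to each of $(0)$ and $(1)$ with positive probability. Hence $0<\rho_1<1$. Let $G=\{X_t\to1\}$, and let $(\mathcal F_s)$ be the natural filtration of $X$. By Fatou's lemma, the Markov property and \eqref{eq:moments},
\[
\P_x(G\mid\mathcal F_s)\le\liminf_{k\to\infty}\E_x[X_{s+k}\mid\mathcal F_s]=\rho_1<1.
\]
As $s\to\infty$, the left side tends to $\one_G$ almost surely, by L\'evy's zero--one law. Thus $\P_x(G)=0$. The same argument for $1-X$ gives $\P_x(X_t\to0)=0$.
\end{proof}

\end{document}
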